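# Seifert manifolds of positive Euler number which bound Milnor fibers in $\mathbf C^3$

Claude

*Autonomous unpublished manuscript*

Mathematics subject classification: 14J17 32S25 57M25 14E30

**Abstract.** Let $L$ be the boundary of the Milnor fiber of an irreducible germ $f:(\mathbf C^3,0)\to(\mathbf C,0)$. For the Hirzebruch germs $z^m-x^ky^l$, Michel, Pichon and Weber found that $L$ is a Seifert manifold of positive rational Euler number. We take this property as our hypothesis and assume nothing about the equation. Lens spaces being left aside, we prove that:

1) The normalization is a cyclic quotient singularity, and the singular locus has at most two branches.

2) The base has even genus. The exceptional leaves form at most two families of the same size, with explicit invariants.

3) When the singular locus has two branches, $L$ is also the boundary for a germ $\varphi(x^py^q,z)$ or $\varphi(x^ay^p,xz-y^j)$, where $\varphi$ is a plane branch, subject in the second case to one inequality. This gives the complete list.

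## 1. Introduction.

In [MPW1] Michel, Pichon and Weber compute the boundary $L$ of the Milnor fiber of the irreducible germs $z^m-x^ky^l$. It is a Seifert manifold with rational Euler number $e_0>0$. Hence it is not the link of a normal surface singularity, unless it is a lens space.

It is now known that $L$ is a graph manifold for every reduced germ ([MP], [NS]), and Némethi and Szilárd [NS] give an algorithm for its graph. The graph is explicit for the germs $z^m-g(x,y)$ [MPW2], for homogeneous germs and the composed germs $\varphi(x^py^q,z)$ [NS], and for Newton non-degenerate germs [C]. These works go from an equation to a manifold. The question of which manifolds occur is raised in [NS], section 24.4. Fossati [Fo] gives obstructions for lens spaces.

We study this question for Seifert manifolds with $e_0>0$ and arbitrary irreducible germs. Theorem 5.1 extends the description of [MPW1] to all of them. If $L$ is neither a lens space nor a circle bundle, it has $m$ leaves of multiplicity $p$ and $m$ leaves of multiplicity $q=p+aj$. Their Seifert invariants are determined by $a$, the integral Euler number is $m$, and the genus is even. Hirzebruch germs have $j=1$. Theorem 3.1 realizes all the values of $m\ge2,p,a,j$. Theorem 5.2 shows that the germs of theorem 3.1 give all the manifolds which occur when the singular locus is reducible.

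Two questions remain. For an irreducible singular locus we obtain the form of the invariants, but not the exact list. We do not treat $e_0\le0$; non-isolated germs with $e_0<0$ are given in [NS].

The proofs use the log canonical modification of Odaka and Xu [OX]. Its compact curves produce surfaces in $\mathbf C^3$, hence functions, and we compute the winding numbers of these functions along the leaves.

## 2. Seifert manifolds, trunk and vanishing zone.

We use the conventions of [MPW1]. Manifolds and Seifert foliations are oriented, diffeomorphisms preserve orientation, and $e_0=e-\sum\beta_i/\alpha_i$. A Seifert manifold other than a lens space is a singularity link iff $e_0<0$ [N]. We count $S^3$ among the lens spaces.

**Definition.** Let $\delta,a\ge0$ and $m,p,j\ge1$ be integers with $\gcd(a,p)=1$. Put $q=p+aj$. The Seifert manifold $S(\delta,m;p,a,j)$ has:

- a base of genus $2\delta$;
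- $m$ leaves $(p,\beta)$ with $a\beta\equiv-1 \bmod p$;
- $m$ leaves $(q,\beta')$ with $a\beta'\equiv1\bmod q$;
- rational Euler number $e_0=mj/pq$.

For $a=0$ it is a circle bundle. For $a\ge1$, take $0\le\beta<p$ and $0<\beta'<q$. The integer $j+\beta q+\beta'p$ lies strictly between $0$ and $2pq$. Its product with $a$ is $q(1+a\beta)+p(a\beta'-1)$, a multiple of $pq$. Hence it equals $pq$, and $e=m$.

Let $X=f^{-1}(0)$, let $\Sigma$ be its singular curve and let $F$ be the Milnor fiber. Let $\tilde X$ be the normalization, $\tilde\Sigma$ the preimage of $\Sigma$ and $\tilde L$ the link of $\tilde X$. By [MP] and [NS] we have $L=N\cup M$.

The *trunk* $N$ is the exterior of the link of $\tilde\Sigma$ in $\tilde L$. It is irreducible. The *vanishing zone* $M$ has one component for each branch of $\Sigma$. This component is the mapping torus of the vertical monodromy, acting on the Milnor fiber of the transversal curve.

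We take $M$ in $\{|x|=\alpha\}$, where $x$ is a generic linear form. The *page* is $M\cap\{x=\alpha\}$. Its boundary circles are meridians of $\tilde\Sigma$. We write $h$ for the monodromy of $f$. The winding number of a function $g$ along a cycle $\ell$ is $v_\ell(g)$, and $\deg\ell=v_\ell(x)$. The radius $\alpha$ is chosen after the finitely many functions and modifications that we use.

A submanifold is *saturated* if it is a union of leaves. Euler numbers are additive, and they vanish for mapping tori of periodic maps. This gives:

**(2.1)** If $M'\subset L$ is saturated and fibered by pages transverse to the leaves, then $e_0(L)$ is the Euler number of $L\setminus M'$ filled along the boundary of the pages.

Suppose that $N=T^2\times I$ joins two such pieces $M_1,M_2$, whose leaves $H_1,H_2$ of positive degree satisfy $H_1=-H_2$. Let $\sigma_i$ be the boundary of the page of $M_i$, divided by $\deg H_i$. Then (2.1) reads
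$$\sigma_1-\sigma_2=e_0H_2.\tag{2.2}$$
Let $n_i(g)$ be the number of zeros of $g$ on the page of $M_i$, divided by $\deg H_i$. If $g$ has no zero on $N$, we get
$$e_0\,v_{H_2}(g)=n_1(g)-n_2(g).\tag{2.3}$$

**Proposition 2.1.** Let $f$ be irreducible. Suppose that $L$ is a Seifert manifold with $e_0>0$ and is not a lens space. Then $\tilde X$ is a cyclic quotient of $\mathbf C^2$, and one of the following holds.

(I) $\tilde\Sigma$ is one axis, $N$ is a solid torus and $\Sigma$ is irreducible.

(II) $\tilde\Sigma$ consists of both axes, $N=T^2\times I$ and $\Sigma$ has two branches $\Sigma_1,\Sigma_2$. The components $M_1,M_2$ of $M$ are saturated and $H_1=-H_2$.

**Proof of proposition 2.1.** The singularity is not isolated, since $L$ is not a link. Suppose that $N$ is not a solid torus. Then $\partial N$ is incompressible in $L$. As $e_0\ne0$, we may assume that $N$ and $M$ are saturated [W].

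If $N\ne T^2\times I$, its Seifert foliation is unique. It is then the one given by the central curve of the resolution of $(\tilde X,\tilde\Sigma)$, see [N]. Its leaves have positive degree, and (2.1) gives $e_0<0$.

Thus $N=T^2\times I$. The leaves cannot have degree zero at both ends, because the two meridians are independent. They cannot have degree zero in a component of $M$ with connected boundary either. If they have positive degree at both ends, they are orbits of an action with positive weights on $\tilde X$, and again $e_0<0$. So the two degrees have opposite signs, and $M$ is not connected.

In both cases the resolution graph of $(\tilde X,\tilde\Sigma)$ is a bamboo with arrows only at its ends [N]. **End of proof of proposition 2.1.**

## 3. Two families of germs.

Let $\varphi(u,w)$ be an irreducible plane curve germ other than an axis. Let $\delta$ be the genus of its Milnor fiber. Let $m$ and $n$ be its intersection numbers with $u=0$ and $w=0$.

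**Theorem 3.1.** Let $\gcd(a,p)=1$ and $q=p+aj$. The following germs are irreducible and have $L=S(\delta,m;p,a,j)$:

(A) $\varphi(x^py^q,z)$, when $j=1$;

(B) $\varphi(x^ay^p,\,xz-y^j)$, when $a\ge1$ and $nq>jm$.

The germs (A) are studied in [NS]. The substitution in (B) is familiar from the equations of rational cuspidal curves, see [T].

**Proof of theorem 3.1.** Parametrize $\varphi=0$ by $u=\tau^m$, $w=\tau^n\cdot\text{unit}$.

In case (A), $\tilde X$ is the normalization of $x^py^q=\tau^m$. The action $(e^{iq\theta}x,e^{-ip\theta}y,z)$ foliates $L$. Each half of the base is a Milnor fiber of $\varphi$. The exceptional leaves lie in $xy=0$ and have the stated invariants. Formula (2.3) for $g=y$ gives $e_0$.

In case (B), put $u=x^ay^p$ and $w=xz-y^j$. The surface $X$ is smooth outside the $x$-axis and the $z$-axis. Consider the normalized toric surface $x^ay^p=\tau^m$, and the chart of its toric modification on which $y^j/x$ is regular. As $nq>jm$, the function $w/x$ is regular on this chart and vanishes on both axes. So $x$, $y$ and $z=(y^j+w)/x$ define a finite, generically injective map from the germ of the chart to $X$.

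An arc of $X$ with $xy\neq0$ and $\operatorname{ord}x\ge j\operatorname{ord}y$ has $\operatorname{ord}w>j\operatorname{ord}y$, hence $\operatorname{ord}z\le0$. So every arc through the origin lifts, and the map is the normalization. In particular $N=T^2\times I$.

Near the $x$-axis, $(x,y,w)$ are coordinates. The action $(e^{ip\theta}x,e^{-ia\theta}y,w)$ foliates $M_1$.

Near the $z$-axis, $(z,y,w)$ are coordinates, and $f$ is the member $s=1$ of the family
$$\varphi\big(z^{-a}y^p(y^j+sw)^a,\;w\big),\qquad 0\le s\le1.$$
The $nq$ roots $y(w)$ have order $m/nq<1/j$. The substitution $y\mapsto y(1+sw/y^j)^{a/q}$ carries them to the roots for $s=0$ and preserves the orders of their differences. So the family is equisingular, and we may compute $M_2$ for $s=0$. It is foliated by the action $(e^{iq\theta}z,e^{ia\theta}y,w)$.

Both bases are Milnor fibers of $\varphi$, and the leaves in $y=0$ have the stated invariants. On $N$ both foliations have the slope along which $w$ has winding number zero, so they match. Formula (2.3) for $g=y$ gives $e_0a=m/p-m/q$. **End of proof of theorem 3.1.**

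## 4. The log canonical model.

From now on $f$ is as in proposition 2.1. Each component of $M$ has connected boundary. So the vertical monodromy permutes transitively the branches of each transversal curve. For log canonical (lc), purely log terminal (plt) and klt pairs, and for adjunction, see [KM] and [K].

**Models.** Let $U$ be a small ball. On any modification of $U$, let $\Delta$ be the support of $\operatorname{div}f$. Let $Y^c\to U$ be the relative lc model of a log resolution with boundary $\Delta$. Thus $(Y^c,\Delta)$ is lc and $K+\Delta$ is ample over $U$. Subtracting a small multiple of $\operatorname{div}f$ from $\Delta$ makes our pairs klt. Hence $Y^c$ and the modifications below exist by [BCHM], theorem 1.2 and corollaries 1.4.2 and 1.4.3, in the analytic form of [Fu].

The strict transform of $X$ in $Y^c$ contains no compact curve. Indeed such a curve lies in an exceptional divisor, because $U$ is smooth, and so it has coefficient one in the different. As $(\tilde X,\tilde\Sigma)$ is lc, $K+\Delta$ restricts to the pull-back of $K_{\tilde X}+\tilde\Sigma$ plus an effective exceptional divisor. This is ample only if there is no exceptional curve.

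Over $\Sigma\setminus0$, the space $Y^c$ extracts the rupture divisors of the transversal curve. If this curve has exactly two tangents, we also extract its first exceptional divisor, which is crepant. A *model* is a $\mathbf Q$-factorial $Y$, projective and birational over $Y^c$, which extracts nothing else.

By transitivity, the divisors over one branch of $\Sigma$ form a chain $E^1,E^2,\dots$, and $E^1$ meets the strict transform of $X$. We call this direction *inward*. Consecutive members meet along a non-compact *double curve*. The innermost divisor is a monomial valuation in suitable transversal coordinates.

**Trees.** Let $E$ be one of these divisors, normalized. It is a $\mathbf P^1$-fibration over a disc. Its outer double curve is an irreducible multisection. The inner double curve and the non-compact singular curves of $Y$ in $E$ are sections, at most two in all. Resolve $E$ so that these curves and the central fiber have normal crossings. We get a dual tree, rooted at the outer double curve.

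The Puiseux expansion of the multisection gives the shape of the minimal such configuration. It has a *main path*, which starts at the root and carries at least one *node*. Each node bears a *twig*, that is, a chain which represents an exceptional leaf in the orbifold sense. The main path ends at the inner double curve or, if $E$ is innermost, at a *last node* with two twigs. The *core* of a twig is the singular curve of $Y$ at its end, or else a curvette there. The cores at the last node correspond to the two transversal coordinate axes.

In any resolution of $E$, the main path and the twigs form the *skeleton*. The rest consists of *side branches*. A *segment* is the part of the main path between a double curve and the nearest node. A vertex is a *component* if it is not contracted in $E$.

The corresponding part of $M$ is a cyclic orbifold covering of the manifold plumbed along the tree, and $h$ generates the deck group. A vertex $C$ gives a leaf $\ell_C$. We put $[C]=\ell_C/\deg\ell_C$ and $v_C=v_{\ell_C}$. The *piece* of a node is the part of $M$ over the node, its twigs and its side branches.

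An edge $e$ gives tori, which we identify by $h$. Let $G_e$ be the part of the page on their inner side, and let $\mu_e=\partial G_e$. In a twig or a side branch, $G_e$ is a union of discs. If $C'$ follows $C$ along $e$, then $[C']-[C]$ is a positive multiple of $\mu_e$.

**Winding numbers.** Let $\Omega=\mathrm{vol}/df$, a 2-form without zeros on $F$. Let $(\xi,\eta)$ be normal crossing coordinates at an edge. We write $A(\ell)$ for the winding number of $\Omega(\xi\partial_\xi,\eta\partial_\eta)$ along $\ell$, and $A(C)=A(\ell_C)$. By the Poincaré–Hopf theorem, $A(\partial S)=\chi(S)$ for a surface $S$ transverse to the leaves and oriented as the base. Let $z_e(g)$ be the number of zeros of $g$ in $G_e$. Then
$$A(\mu_e)=\chi(G_e),\qquad v_{\mu_e}(g)=z_e(g).\tag{4.1}$$
So on each tree $v_{[C]}(g)$ is non-decreasing inward. It is constant along $e$ iff $z_e(g)=0$.

The meridian of a leaf $(\alpha,\beta)$ has $A=1$. Hence $\beta A(H)\equiv1\bmod\alpha$, where $H$ is the regular leaf. In the same way:

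**(4.2)** If $g$ has a simple zero along a leaf and $v_H(g)=0$ nearby, this leaf is regular.

On the outermost torus of a component of $M$, let $\lambda$ be the meridian of $N$ in case (I), and the boundary circle of the opposite page in case (II). Orient it so that its degree is positive. We carry $\lambda$ inward along the skeleton by the rule
$$\lambda/\deg\lambda=[C]+\varepsilon(C)\mu_e,$$
with the same number $\varepsilon(C)$ for all the edges $e$ of the skeleton at $C$. Thus $\lambda$ changes only at nodes, and $\varepsilon$ decreases strictly inward on each tree. By (4.1),
$$v_\lambda(g)/\deg\lambda=v_{[C]}(g)+\varepsilon(C)z_e(g).\tag{4.3}$$
In particular $v_\lambda(g)=0$ if all the zeros of $g$ in $L$ are on the inner side of $e$.

Take a general section $g_0(\mathrm{vol}/f)^k$ of a base point free multiple of $K+\Delta$. The zeros of $g_0$ in $M$ are leaves over the components on which $K+\Delta$ is positive. Put
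$$D=A+v(g_0)/k.$$
By adjunction, $D(C)$ is a positive multiple of the log discrepancy of $C$ for $E$ with its different. So $D(C)\ge0$.

**Lemma 4.1.** The function $D([C])$ increases strictly along twigs and side branches. On a segment there are two possibilities:

1. $D=0$, and $g_0$ has no zero over the segment or its side branches.
2. $D>0$, except perhaps at the node.

The same possibility holds on both sides of a double curve. In the second one we call the double curve *plt*. The double curves on $X$ are plt in case (I), and not in case (II).

**Proof of lemma 4.1.** The slope of $D([C])$ along $e$ is $D(\mu_e)=\chi(G_e)+z_e(g_0)/k$. It is positive when $G_e$ consists of discs.

Along a segment $\chi(G_e)$ is constant and $z_e(g_0)$ does not increase, so $D([C])$ is concave. On the torus of a double curve $D(\mu)=0$, because our section has a non-zero residue there. So $D([C])$ is constant near the double curve, with the same value on both sides. With $D\ge0$ this gives the alternative.

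On $\tilde X$ the section generates $k(K_{\tilde X}+\tilde\Sigma)$, which gives the last statement. **End of proof of lemma 4.1.**

**Lemma 4.2.** Let $Q$ be a point on a curve along which two components of $\Delta$ meet. Suppose that both, with their differents, are plt at $Q$. Then $(Y,\Delta)$ is near $Q$ the quotient of $(\mathbf C^3_{u,w_1,w_2},\{w_1w_2=0\})$ by a finite diagonal group without reflections. So the part $F_Q$ of $F$ near $Q$ is a union of thickened annuli.

**Proof of lemma 4.2.** The hypersurface $\Delta$ is connected in codimension one. Neither of the two branches contains another curve of coefficient one through $Q$. So there is no third branch.

Take the abelian covering, unramified in codimension one, which makes both divisors Cartier. The first is normal by inversion of adjunction. The second cuts on it a Cartier divisor which forms a plt pair, and is therefore smooth. So the covering is smooth, and we linearize the action. **End of proof of lemma 4.2.**

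**Definition.** A *tail* is a component $T$ with $D(T)>0$.

**Lemma 4.3.** Let $T$ be a tail of $E$.

1. $A(T)=1$ and $v_T(g_0)=0$.
2. There is a function $g_T$ on $U$ whose zeros in $L$ are one $h$-orbit of leaves $\ell_T$. We have $v_{T'}(g_T)=0$ for every tail $T'$ of the model, including $T$.
3. $v_C(g_T)<0$ for every vertex $C$ of $E$ which precedes $T$.
4. If $T$ is on the skeleton, then $\varepsilon(T)=0$.
5. Suppose that $T$ lies in a side branch attached at $C$, or in a twig attached at $C$ whose cores are regular leaves of $M$. Then $A(C)\le0$.

**Proof of lemma 4.3.** The coefficient of $T$ in the different is less than one. So, transversally to $T$, the pair $(Y,\Delta)$ is a cyclic quotient singularity with one axis. Hence $\ell_T$ bounds a holomorphic disc in $F$. This gives 1.

A small surface transverse to $T$ at a general point meets the fiber of $Y$ over $0$ only at that point. After shrinking $U$ it is closed in $Y$. Its image is a surface in $U$, and $g_T$ is its equation. It misses the general disc of every tail. This gives 2. Then (4.1) gives 3, and (4.3) gives 4.

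In 5, the degree of $\ell_T$ is an integral multiple $d$ of that of $\ell_C$. By (4.1), $A([T])>A([C])$, that is, $1>dA(C)$. **End of proof of lemma 4.3.**

**Lemma 4.4.** Suppose that the outer double curve of $E$ is plt. Let $Q$ be its point over $0$. Then exactly one component $T$ passes through $Q$, and it is a tail on the skeleton.

Suppose moreover that the first node, with leaf $H$, has $\varepsilon>0$. Let $P$ be the part of $M$ between the outer double curve and the edge which leaves this node towards $T$. Then each connected component of $P$ is the product of a planar surface with $H$. It has one outer and at least two inner boundary tori. On all of them $\lambda$ meets $H$ once and $A(\lambda)=1$.

**Proof of lemma 4.4.** The components through $Q$ are tails. Suppose that $T$ and $T'$ are two of them, and let $C$ be the vertex at which the paths to them separate. We have $v_C(g_T)<0$, and $g_T$ has no zero in the direction of $T'$. So $v_{T'}(g_T)<0$, against lemma 4.3.

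The link of $Q$ in $E$, minus the double curve, is an orbifold solid torus. Hence the inner double curve avoids $Q$, and at most one whole twig is contracted to $Q$. So $T$ is on the skeleton.

Now suppose $\varepsilon>0$ at the first node. As $\varepsilon(T)=0$, the tail lies beyond this node. The other inward direction of the skeleton is contracted to $Q$, so it is a twig. Being exceptional, its core is the core of the orbifold solid torus. In lemma 4.2 we may therefore take $E=\{w_1=0\}$, with $u=w_1=0$ as this core.

It follows that each connected component of $P$ is a solid torus of $\partial F_Q$ minus neighborhoods of some regular leaves. The meridians of all these solid tori bound discs in $F_Q$, and have $A=1$. They are equal to $\lambda$ by (4.3), since $g_T$ has no zero on $F_Q$.

It remains to see that the core is a regular leaf. The group acts faithfully on $(w_1,w_2)$. So the surface $uw_2^b=w_1^c$ is invariant for some $b,c>0$. It meets $\Delta$ only along the core and the double curve. Hence it meets the fiber over $0$ only at $Q$, and it defines a function $\zeta$ on $U$. This function has a simple zero along the core and no zero in the direction of $T$. From $v_T(\zeta)=0$ we get $v_H(\zeta)=0$, and (4.2) applies.

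Finally, the base of $P$ covers an annulus with a cone point. So it has negative Euler characteristic. **End of proof of lemma 4.4.**

Suppose that the inner side of an edge of a main path is saturated in $L$, with leaf $H$ of positive degree. Then all its nodes have leaf $H$. Indeed their pieces have a unique oriented Seifert foliation, except when the last piece consists of copies of $T^2\times I$. In that case a power of $h$ exchanges the two ends and fixes only one slope. Two nodes of one tree have different slopes, so each divisor there has a single node. If $\varepsilon>0$, the tail of lemma 4.4 lies on the inner segment, or on a twig of the last node. The next double curve is then plt. By induction:

**(4.4)** Suppose that the inner side of a plt double curve is saturated, with $\varepsilon>0$ at its nodes. Then its base is a union of discs, and $\lambda$ meets $H$ once on its boundary. Only the cores of one twig of the last node can be exceptional, and there are at least two of them. This twig carries a tail. Around these cores $\lambda$ meets $H$ once and $A(\lambda)=1$.

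**Lemma 4.5.** In case (II), the cores at a node which is not the last one are regular leaves.

**Proof of lemma 4.5.** Let $E$ carry the node and let $E'$ be the next divisor inward. In the transversal resolution, $E$ lies over a point $o\in E'$ at which the exceptional divisor is smooth when $E'$ is created. The core corresponds to a curve germ transverse to $E'$ at $o$. Choose an equation $\theta$ of this germ, continuously along the circle described by $o$. This circle is a regular leaf at the node of $E'$, before taking the cyclic covering. So, after multiplying $\theta$ by a function on the circle, $v_H(\theta)=0$. Apply (4.2). **End of proof of lemma 4.5.**

## 5. The Seifert structure of the boundary.

**Theorem 5.1.** Let $f:(\mathbf C^3,0)\to(\mathbf C,0)$ be irreducible. Suppose that $L$ is a Seifert manifold with $e_0>0$ and is not a lens space. Then $L$ is diffeomorphic to some $S(\delta,m;p,a,j)$. If $a\ge1$, then $m\ge2$. If $a\ge1$ and $\Sigma$ is irreducible, then $\delta=0$ and $p=1$.

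**Theorem 5.2.** If moreover $\Sigma$ is reducible, then $L$ is diffeomorphic to the boundary of the Milnor fiber of a germ (A) or (B) of theorem 3.1.

**Corollary 5.3.** Let $S$ be a Seifert manifold with $e_0>0$ and at least one exceptional leaf, other than a lens space. Suppose that its base has positive genus, or that two exceptional leaves have different multiplicities. Then $S$ is the boundary of the Milnor fiber of an irreducible germ iff it appears in theorem 3.1. In genus zero this means that $S=S(0,m;p,a,j)$ with $m,p\ge2$, and that either $j=1$ or $q>jm$.

**Comments.** 1. The corollary follows from theorems 3.1, 5.1 and 5.2. In genus zero $\varphi$ is smooth, so $m\ge2$ forces $n=1$.

2. Theorem 5.1 is optimal as regards the exceptional leaves and the Euler number. Every choice of $m\ge2$, $a\ge1$, $j\geq1$ and $p$ prime to $a$ is realized in (B) by $\varphi=w^m-u^n$, with $n$ large and prime to $m$.

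3. The only manifolds left undecided are some circle bundles of even genus, and the $S(0,m;1,a,j)$ with $j\ge2$ and $a<m$.

**Proof of theorem 5.1.**

*Case (I).* We start with the solid torus $V=N$. Its meridian is $\lambda$ and $A(\lambda)=1$. Let $P$ be the piece of the next node and $H$ its leaf.

If $\varepsilon<0$ at this node and $V\cup P$ is a solid torus, we replace $V$ by $V\cup P$. The new meridian is again $\lambda$. Its disc consists of $d$ old discs and of a surface of Euler characteristic $1-d$ transverse to the leaves. So $A(\lambda)$ is still $1$. We repeat this as long as possible, and consider the node at which we stop.

Every double curve crossed so far is plt. This holds for the first one. Suppose that it holds for the outer double curve of a divisor whose nodes have all been absorbed. The tail of lemma 4.4 precedes these nodes, and $v_\lambda(g_0)=0$ there. Further inward $\varepsilon<0$ and $z_e(g_0)$ does not increase. So (4.3) shows that $v_\lambda(g_0)$ stays non-negative. At the next double curve $D(\lambda)\ge A(\lambda)=1$, as required.

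Suppose that $\varepsilon=0$ at our node, so that $H$ is the meridian of $V$. Then $L$ is a connected sum. It has a lens space for each exceptional leaf of $P$, and copies of $S^1\times S^2$ for the genus of $P$ and for non-separating inner tori. The other summands are fillings of the connected components of the inner side. As $L$ is irreducible and not a lens space, $P$ has a planar base and no exceptional leaf, and its inner tori separate. There are then at least two of them, and $h$ permutes the summands transitively. So $L$ is reducible or is $S^3$, a contradiction.

Thus $\varepsilon\ne0$. If $\varepsilon>0$, our node is the first of its tree and lemma 4.4 applies. So in any case $V\cup P$ is not a solid torus. Either it is all of $L$, or its boundary is incompressible and may be assumed saturated. The leaf of $L$ is therefore $H$, unless $V\cup P=T^2\times I$. When the leaf is $H$, formula (2.1) applied to $L\setminus V$ shows that $e_0$ has the sign of $\varepsilon$.

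If $V\cup P=T^2\times I$, then $h$ exchanges its ends. On homology it fixes $H$ and reverses the class $\lambda'$ into which $\lambda$ is carried. It preserves the leaf of $L$ up to sign, because this leaf generates the center of $\pi_1(L)$. So the leaf is $H$ or $\lambda'$. By (2.1) these two slopes give Euler numbers of opposite signs. Two cases remain.

Suppose that $\varepsilon<0$, so that the leaf is $\lambda'$. It has degrees of opposite signs at the two ends. So the inner side has two connected components, exchanged by $h$, and the genus is even. The annulus bounded by $\lambda'$ and $h\lambda'$ consists of $d$ meridian discs of $V$ and of a transverse surface of Euler characteristic $-d$. Hence $2A(\lambda')=d-d=0$, and there is no exceptional leaf. So $L$ is a circle bundle $S(\delta,m;1,0,1)$.

Suppose that $\varepsilon>0$, so that the leaf is $H$. By (4.4) the base of $L$ is a sphere, and there are $m\ge2$ exceptional leaves of one multiplicity $q$. We are in the situation of (2.2), with $M_1=V$ fibered by its meridian discs, $H_2=H$ and $p=1$. We compute the invariants at the end of the proof.

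*Case (II).* Each divisor $E_i^\kappa$ over $\Sigma_i$ has one node, with leaf $H_i$ and $\varepsilon>0$. We first note:

**(5.1)** If $E$ has two double curves and neither is plt, its node is a component which is not contracted in $Y^c$.

Indeed $D=0$ on the main path. By (4.1), $g_0$ has $-k\chi>0$ zeros on the page of the piece, where $\chi$ is the Euler characteristic of that page. So $K+\Delta$ is positive on the node, or on a tail $T$ in its twig or in one of its side branches. In the second case lemmas 4.5 and 4.3 give $A(H_i)\le0$, hence $v_{H_i}(g_0)\ge0$. Then $v_T(g_0)>0$, against lemma 4.3.

We say that step $\kappa$ is *reached* if $E_1^\kappa$ and $E_2^\kappa$ exist and none of the double curves outside them is plt. Step 1 is reached.

**Lemma 5.4.** If step $\kappa$ is reached, then in some model the nodes of $E_1^\kappa$ and $E_2^\kappa$ are one and the same curve $\Gamma_\kappa$. The two outer directions correspond to the same point of $\Gamma_\kappa$.

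**Proof of lemma 5.4.** We use induction and write $E_i=E_i^\kappa$. Let $Z$ be the part of $\operatorname{div}f$ carried by the strict transform of $X$ and by the divisors of the earlier steps. Let $Z'=\operatorname{div}f-Z$. Take a model which, for the moment, extracts from $Y^c$ at most $E_1$ and $E_2$. Run a minimal model program over $Y^c$ to make $Z$ nef. It consists of flips, since $Z$ is non-negative on the general fibers of the $E_i$.

By (5.1) the earlier curves $\Gamma$ are present in every model. Each lies in two components of $Z$, hence not in $Z'$. By lemma 4.1, every compact curve of $Z\cap Z'$ is therefore contracted in $Y^c$. On a surface, a non-zero effective divisor contracted by a birational map is not nef. So $Z$ meets no component of $Z'$ other than $E_1$ and $E_2$. For the same reason its trace on $E_i$ is connected, unless $E_i$ is innermost.

The outer double curves of $E_1$ and $E_2$ end on a connected set $B\subset Z$ which is contracted to a point of $Y^c$. For $\kappa=1$, this is the fiber over $0$ of the strict transform of $X$. For $\kappa>1$, it is the union of the two parts of central fibers which lie in the inner direction of $\Gamma_{\kappa-1}$. As $-Z'$ is nef over $Y^c$ and $B$ meets $Z'$, we have $B\subset Z'$ ([KM], lemma 3.39). So $B\subset E_1\cup E_2$, and $B$ contains a point of $E_1\cap E_2$. By $\mathbf Q$-factoriality a curve $\Gamma\subset E_1\cap E_2$ passes through this point.

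On each side $\Gamma$ has $D=0$, so it is on the main path. It is not beyond the node. Otherwise, by (5.1), the node would be a component not contained in $Z$, and it would separate $\Gamma$ from the trace of $Z$.

The curve $\Gamma$ lies in no third component of $\Delta$. As in lemma 4.3, a small surface transverse to it defines a function $g$. Its zeros in $F$ are $b$ annuli, each joining a leaf $\ell_1\subset M_1$ to a leaf $\ell_2\subset M_2$. A parallel annulus shows that $v_{\ell_1}(g)+v_{\ell_2}(g)=0$.

Put $c_i=\deg\ell_i/\deg H_i$. On the trunk, (2.3) gives $v_{H_2}(g)=b(c_1-c_2)/e_0$. By (4.1) we have $v_{\ell_i}(g)=c_i(v_{H_i}(g)-d_i)$, where $d_i\ge0$ vanishes iff $\Gamma$ is the node. Adding,
$$b(c_1-c_2)^2/e_0+c_1d_1+c_2d_2=0.$$
As $e_0>0$, we get $d_1=d_2=0$. The point of $\Gamma$ which we found on $Z$ is the outer direction on both sides. Finally we extract the remaining divisors, which does not affect the general point of $\Gamma$. **End of proof of lemma 5.4.**

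The annuli over the general points of $\Gamma_\kappa$ identify the two pieces, away from finitely many leaves. This identification commutes with $h$, sends $H_1$ to $-H_2$ and preserves $A$. The different on $\Gamma_\kappa$ is the same from both sides, so the two surfaces are plt at the same points.

Let $\Gamma$ be the curve of the last step reached. By lemma 4.1, all its points except the outer one are plt. Call such a point *loaded* if there is a component in its direction, on either side. These components are tails. If $T$ is one of them, then $v_{H_i}(g_T)\ne0$ on both sides. So $v_C(g_T)\ne0$ in every other inward direction, and these directions contain no tail. Hence at most one point is loaded, and on one side only. We call it side 2.

At an unloaded point $Q$, the two directions give the solid tori of $\partial F_Q$, so they have the same multiplicity. The surface $u=0$ of lemma 4.2 defines a function $\zeta_Q$ whose only zeros in $L$ are simple zeros along their cores. By (2.3), $v_{H_i}(\zeta_Q)=0$. By (4.2), these cores are regular.

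At the loaded point, side 1 consists of solid tori of some multiplicity $p$. The function $g_T$ has winding number zero on their meridian. So the annuli carry this meridian to $\lambda$, and $A(\lambda)=1$. On side 2 there are two possibilities.

(a) The direction is a twig or a side branch. It gives as many solid tori as on side 1, say $m$, of some multiplicity $q$.

(b) The direction is the inner segment. Its double curve is plt, and (4.4) applies. So $p=1$, the base in this direction consists of discs, and there are $m\ge2$ cores of some multiplicity $q$.

In all cases, including the one with no loaded point, the bases $O_1,O_2$ of $M_1,M_2$ are made of the same pieces and of discs. So they have the same genus $\delta$. By lemma 4.5 there are no exceptional leaves besides those just listed. We shall also use:

**(5.2)** Suppose that $\Gamma$ is the last node of side $i$ and that one of its twigs is at an unloaded point $Q$. Then the cores of the other twig have degree one over the link of $\Sigma_i$, and there are at least two of them.

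Indeed $w=\zeta_Q$ is a coordinate on the transversal axis of the other twig. On that axis $f=cw^d+\cdots$, where $c$ is a function on $\Sigma_i\setminus0$ and $d\ge2$. Since $w$ has winding number zero along the cores, so has $c$. Hence there are $d$ cores of degree one. In particular $m\ge2$ in case (a) as soon as $q>1$.

*The invariants.* If there is no exceptional leaf, we are done. Otherwise put $a=A(H_2)$. By (4.1), $A(\sigma_i)$ is the orbifold Euler characteristic of $O_i$. So (2.2) gives
$$e_0\,a=m\Big(\frac1p-\frac1q\Big).$$
We have $a\ge0$. In case (I) this is because $p=1$. In case (II), $D(\Gamma)=0$ and $v_T(g_0)=0$ give $a=-v_{H_2}(g_0)/k\ge0$.

The congruences $\beta A(H)\equiv1$ give $a\beta\equiv-1\bmod p$ and $a\beta'\equiv1\bmod q$. In particular $a\ge1$ and $\gcd(a,p)=1$.

Around a leaf of multiplicity $q$, the class $\lambda$ and the meridian meet $H_2$ respectively $p$ and $q$ times, with the same sign. Both have $A=1$. Hence $q\equiv p\bmod a$. Writing $q=p+aj$, we find $e_0=mj/pq$. **End of proof of theorem 5.1.**

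**Proof of theorem 5.2.** We keep the notations of case (II). Let $\psi(y,w)$ be the transversal curve along $\Sigma_2$, in coordinates whose axes correspond to the two twigs of the last node. Let $G$ be its Milnor fiber, and let $\rho$ be the first return map along the leaves. It commutes with $h$.

*The branch $\varphi$.* Suppose that $a\ge1$, with the exceptional leaves on $y=0$. We claim that $\rho$ has order $q$. In case (a) this is (5.2).

In case (b), apply (5.2) to side 1. It shows that $O_1$ is itself the Milnor fiber of a plane branch. So the circles between its pieces separate, and $h-1$ is invertible on $H_1(O_1;\mathbf Z)$. Both properties pass to $O_2$, which has the same pieces with the same action of $h$. The quotient of $G$ by the subgroup of order $q$ of $\langle\rho\rangle$ is a connected unramified cyclic covering of $O_2$, given by an $h$-invariant homomorphism. It is therefore trivial, and the claim follows.

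Thus $\rho$ acts on the open book $(G,h)$ of $S^3$. It fixes the knot of $y=0$ and acts freely elsewhere. The quotient is a simply connected manifold, with an open book whose page is $O_2$. The twists of its pseudo-periodic monodromy have the same sign as those of $h$. Such an open book is the Milnor open book of a function $\varphi$ on a normal surface germ [P]. This surface is smooth by Mumford's theorem [Mu].

The images of the two axes are Seifert leaves, hence links of curve germs. They have linking number one. So they are the axes of coordinates $(u,w)$. The germ $\varphi$ is a branch of genus $\delta$, and
$$\varphi\cdot u=\psi\cdot y=m,\qquad \varphi\cdot w=n,\qquad\psi\cdot w=nq.$$
If $j=1$, we have found a germ (A).

*The inequality.* Suppose that $j\ge2$. Let $r,s$ be the coprime weights of $y,w$ for the innermost divisor. Then $s/r=nq/m$, and we must show that $jr<s$.

There is a tail $T$ in the direction of the twig of $y=0$. As $A>0$ along this twig, $T$ is on the twig itself, by lemma 4.3. So $g=g_T$ has winding number zero along the cores. The transversal curve of $g$ along $\Sigma_2$ consists of $d$ curvettes of type $y^s=cw^r$. Hence $g$ has multiplicity $d\min(r,s)$ along $\Sigma_2$, and $dsm$ zeros on $G$.

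By (2.3), $v_{H_1}(g)=dsp/j$. The function $g$ does not vanish along $\Sigma_1$, and $H_1$ covers the link of $\Sigma_1$ at least $p$ times. Therefore
$$d\min(r,s)\ \le\ \operatorname{mult}_0g\ \le\ \operatorname{ord}(g|_{\Sigma_1})\ \le\ ds/j.$$
As $j\ge2$, this gives $jr\le s$.

Suppose that equality holds. Then $r=1$, $\operatorname{mult}_0g=d$, and $\Sigma_1$ is not tangent to $g=0$. At the points of $\Sigma_2\setminus0$, the leading Taylor forms of $g$ and $f$ are $c_g\Lambda^d$ and $c_f\Lambda^m$, for one linear form $\Lambda$. We normalize $\Lambda$ so that it has a non-zero limit at the origin. Then $c_g(0)\ne0$. Both $f$ and $g$ have winding number zero along the cores, so $c_f(0)\ne0$ too. Hence $f$ and $g$ have the same tangent plane at the origin. This is absurd, because $\Sigma_1\subset X$. So $nq>jm$, and we have found a germ (B).

*Circle bundles.* Suppose that there is no exceptional leaf. Then $A(H_2)=0$ by (2.2). The argument for the order of $\rho$ shows that $\rho$ is the identity. By (5.2), $H_1$ also has degree one over the link of $\Sigma_1$. So $\varphi=\psi$ is a singular branch of genus $\delta$. In view of (A), it is enough to find a smooth curve whose intersection number with $\varphi$ is $e_0$.

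Suppose first that there is a tail $T$ in the direction of a twig of the last node of side 2, say that of $y=0$. Put $m=\varphi\cdot y$ and $j=e_0/m$. As above $T$ is on the twig, so $\ell_T=\lambda$. By (2.2), $\lambda$ is proportional to $jH_2+\mu$, where $\mu$ is the meridian of a core. Both classes have $A=1$, so they are equal and $j$ is an integer. If $j=1$, take the curve $y=0$. If $j\ge2$, the proof of the inequality applies with $p=q=1$ and gives $\varphi\cdot w>jm$. Take the curve $w=y^j$.

Otherwise $\Gamma$ is the last node of side 2, and both its twigs are at unloaded points. We may then take for $y,w$ the two functions $\zeta_Q$. Their common zero set is $\Sigma$. Let $\xi$ be the vector field such that $\iota_\xi\mathrm{vol}=dy\wedge dw$. As $y$ and $w$ have winding number zero along $H_2$, we have
$$0=A(H_2)=v_{H_2}\big(x/\xi(x)\big).$$
So $\xi$ has a simple zero on the normalization of $\Sigma_2$, and its linear part at the origin has a non-zero eigenvalue. Hence the map $(y,w)$ has rank one at the origin and its zero fiber is an ordinary node. By the Morse lemma with a parameter, some series $u(y,w)$ with non-zero linear part is a product $x_1x_2$ of two coordinates, where $x_i$ is a parameter on $\Sigma_i$.

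On $\tilde X$ the functions $y,w$ are units times powers of one monomial. The exponents are the first two generators of the semigroup of $\varphi$, and neither divides the other. So $u$ has a single term of lowest order, and it has no zero on the trunk. Formula (2.3) for $g=x_1$ now gives $e_0=\varphi\cdot u$. **End of proof of theorem 5.2.**

## 6. Examples.

**Example 1.** The germ $(xz-y^2)^2-xy^3$ has $L=S(0,2;3,1,2)$. There are two leaves $(3,2)$ and two leaves $(5,1)$, and $e_0=4/15$. The Hirzebruch germ $z^2-x^3y^5$ has the same multiplicities, but its leaves are $(3,1)$ and $(5,3)$, and $e_0=2/15$.

**Example 2.** Take three leaves $(3,2)$, three leaves $(5,1)$ and $e=3$. In genus zero this manifold bounds the Milnor fiber of no irreducible germ, because $q=5$ is smaller than $jm=6$. In genus one it does not either, because the genus is odd. In genus two it is the boundary for $(xz-y^2)^3-x^2y^6$.

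**Example 3.** Suppose that $f$ is irreducible, that $e_0>0$ and that $\pi_1(L)$ is finite and not cyclic. There are three exceptional leaves, so theorem 5.1 gives $m=3$, $p=1$ and $q=2$. Hence $L$ is diffeomorphic to the boundary for the Hirzebruch germ $z^3-xy^2$.
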